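\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Functional renormalization at real frequencies\\ with a complex cutoff scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the functional renormalization group equation in the cutoff scale, $k^2\to-ik^2$, as well as in the frequency. A Lorentz invariant regulator that decays at large momenta then acts as a finite width. For the four-dimensional $O(N)$ model we prove to all loop orders that the flowing vertex functions are holomorphic near all real Minkowski momenta. They obey a flow equation with an absolutely convergent loop integral and without counterterms. They start from a local action and end at the time-ordered vertex functions, also in the presence of Goldstone bosons, whenever the Euclidean flow converges. For $N\to\infty$ in three dimensions the flow is solved at arbitrary coupling, and the radial mode has a positive spectral density at every scale.
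\end{abstract}

\section{Introduction}

The exact flow equation of Wetterich \cite{Wetterich} owes much of its success in Euclidean field theory to three properties of the regulator. It respects the rotation group, it decays at large momenta so that the flow needs no counterterms, and it keeps all propagators away from their singularities. The right hand side is then a smooth function of the momenta and of the scale $k$. Decay widths and spectral functions are defined at real frequencies, however, and there it has been difficult to keep these properties together.

Floerchinger \cite{Floerchinger} proposed to continue the flow equations themselves, using the Lorentz invariant regulator $R_k=k^2/(1+c\,p^2/k^2)$. The first two properties survive, but the third does not. The regularized propagator has complex poles, and the loop integrals have several cuts off the real axis. In ref.\ \cite{Floerchinger} these cuts are merged into one, integrals along cuts are approximated by nearby poles, and the flowing action is assumed to have the analytic structure of the full effective action.

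Later work has relaxed one requirement or another. Regulators that depend only on spatial momentum \cite{Spatial} break boost invariance. Pawlowski and Strodthoff \cite{PS} keep covariance and use an additional mass parameter to push the regulator poles out of a frequency strip chosen in advance. The spectral flows of Braun et al.\ \cite{Braun}, which underlie recent applications \cite{Recent}, use a mass-like regulator. It preserves the K\"all\'en-Lehmann representation, but it does not decay and the flow must be renormalized by counterterms. Roth and von Smekal \cite{RvS} showed that a decaying covariant infrared regulator cannot be represented by a positive spectrum of physical masses.

Closer to our approach are flows formulated directly in Minkowski space. Keller, Kopper and Schophaus \cite{KKS} proved the perturbative renormalizability of massive $\phi^4$ theory with a proper-time cutoff and an additional $\epsilon$-regularization. Ferrero and Thiemann \cite{FT} use a complex covariant regulator that is holomorphic in a half plane, and expand the propagator in powers of it. They point out that couplings have to be real only at $k=0$. Complex running couplings appear also in ref.\ \cite{SNP}, and a partial Wick rotation by complex metrics is developed in ref.\ \cite{BN}. We take from these works the view that the flowing action may be complex at intermediate scales. The idea of moving singularities aside by giving a phase to a scale is that of complex scaling in quantum mechanics \cite{ABC}.

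In this paper we regard the flowing action as a holomorphic function of the scale, which we call $\kappa$, and integrate the flow along the ray $\kappa^2=-ik^2$. The regulator of ref.\ \cite{Floerchinger} becomes
\begin{equation}
R(p^2)=-\frac{k^4}{c\,p^2-ik^2}.
\label{eq:R}
\end{equation}
This has the following consequences.

(i) At every loop order, all vertex functions are regular at all real momenta. There is no maximal frequency, no pole has to be tracked and no cut has to be approximated.

(ii) The flow is Lorentz and $O(N)$ invariant and ultraviolet finite. Its loop integral runs along an explicit contour that does not depend on $k$.

(iii) The flow starts from a local action. It ends at the time-ordered functions of the original theory whenever the Euclidean flow has a limit.

(iv) The regularized propagator has a positive spectral density for every real background mass. No regulator with faster decay has this property.

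We know of no earlier regulator for which (i)--(iii) have been shown together. The price is that the spectral density at $k>0$ has a tail at negative mass squared, so the regularized theory is not causal in the sense of ref.\ \cite{Braun}. Our results concern the vacuum. At finite $N$ they hold order by order in the loop expansion, and beyond this expansion we treat only $N\to\infty$.

Section \ref{sec:euclid} recalls the Euclidean facts that we need, and section \ref{sec:regulator} shows how the regulator is selected. The main result is stated and proved in section \ref{sec:main}. Section \ref{sec:largeN} contains the solution for large $N$, and section \ref{sec:conclusions} our conclusions. An asymptotic expansion that is used twice is derived in appendix \ref{app}.

\section{The flowing action and its loop expansion}\label{sec:euclid}

This section fixes the notation and collects known results. We write $z=p^2=-p_0^2+\vec p^{\,2}$. Euclidean momenta have imaginary $p_0$, and the time-ordered propagator is the boundary value from $\im z<0$.

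\subsection{Flow equation and renormalized graphs}

With $t=\ln k$ the flow equation reads
\begin{equation}
\partial_t\Gamma_k=\tfrac12\operatorname{Tr}\,(\Gamma_k^{(2)}+R_k)^{-1}\partial_tR_k .
\label{eq:flow}
\end{equation}
We consider the $O(N)$ model with quartic potential in four dimensions. It is expanded around a constant, $k$-independent field for which the radial and transverse tree-level masses satisfy $m^2\ge0$. The vertices have at most four legs and do not depend on momentum. Until section \ref{sec:largeN}, $\Gamma^{(n)}$ with $n\geq1$ denotes the contribution of a fixed loop order to the $n$-point function.

A \emph{channel} $A$ is a splitting of the external legs into two non-empty sets. We write $P_A$ for the total momentum of one set and $s_A=P_A^2$. Momenta are \emph{non-exceptional} if no $P_A$ vanishes.

Give each line $l$ of a one-particle irreducible graph its own mass $\mu_l^2>0$, and let the momenta be Euclidean. We use three standard facts.

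(E1) The minimally subtracted amplitude ${\cal A}(p;\mu^2)$ is the finite limit for $\epsilon=(4-d)/2\to0$ of the dimensionally regularized graph plus its counterterm graphs. The counterterm of a subgraph is a polynomial in $1/\epsilon$, the momenta and the $\mu_l^2$. Its mass dimension is the degree of divergence of the subgraph \cite{BM}.

(E2) Let a momentum of large modulus $Q$ enter through one leg and leave through another. Then, for every $\delta>0$, ${\cal A}=O(Q^{\delta})$ if $n\ge3$ and ${\cal A}=O(Q^{2+\delta})$ if $n=2$. This is Weinberg's theorem \cite{Weinberg}, applied to a theory in which connected subgraphs with three or more legs have degree at most zero.

(E3) For a Euclidean regulator that falls off at least like $1/z$, the sums of graphs with regularized propagators and $k$-independent counterterms solve the loop expansion of \eqref{eq:flow} \cite{Wetterich}.

The degrees of divergence are at most two, so counterterms are at most linear in the $\mu_l^2$. The only momentum-dependent counterterm is a factor $z$ on a line, which can be cancelled against an adjacent propagator. Apart from its overall counterterm, ${\cal A}$ is therefore a finite combination of scalar integrals, with coefficients polynomial in $1/\epsilon$ and $\mu_l^2$.

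\subsection{Parametric representation}

We use Hepp's sectors \cite{Hepp}. Order the Schwinger parameters of a connected graph with $L$ lines as $\alpha_1\le\dots\le\alpha_L=1$, and put $\alpha_l=x_l\cdots x_{L-1}$. Let $h_i$ be the number of loops formed by the first $i$ lines. Every spanning tree omits at least $h_i$ of these lines, and one tree attains equality for all $i$. The first Symanzik polynomial is therefore $U=u(x)\prod_ix_i^{h_i}$, where $u$ has non-negative coefficients and $u(0)=1$. Up to a constant factor the sector contributes
\begin{equation}
\begin{split}
I&=\Gamma_{\rm E}(a_L)\int_{[0,1]^{L-1}}dx\;\prod_{i<L}x_i^{a_i-1}\;u^{-d/2}\,W^{-a_L},\qquad a_i=i-\frac d2h_i,\\
W&=\sum_Ac_A(x)\,s_A+\sum_l\alpha_l\,\mu_l^2 .
\end{split}
\label{eq:sector}
\end{equation}
Here $\Gamma_{\rm E}$ is Euler's gamma function. The polynomial $Uc_A$ is the sum, over all spanning two-forests that induce the splitting $A$, of the product of the omitted $\alpha_l$.

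Every two-forest is a spanning tree with one line removed. Hence the $c_A$ are smooth and non-negative on the closed cube, and
\begin{equation}
\sum_Ac_A\le\sum_l\alpha_l .
\label{eq:cbound}
\end{equation}
The two-forests that separate two given vertices are the spanning trees of the graph in which these vertices are identified. Apply the factorization of $U$ to that graph. For two legs attached to different vertices one obtains
\begin{equation}
\sum_{A\ \text{separating the two legs}}c_A=\alpha_j\times(\text{smooth positive function}),
\label{eq:factor}
\end{equation}
where $j$ is the smallest index for which the first $j$ lines connect the two vertices. Since all coefficients are non-negative, each term of this sum is itself $\alpha_j$ times a smooth function.

The integral \eqref{eq:sector} converges for $\re d<0$. It is continued to all $d$ by repeated use of
\begin{equation}
\int_0^1dx\,x^{a-1}f(x)=\frac{f(1)}a-\frac1a\int_0^1dx\,x^af'(x).
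\label{eq:ibp}
\end{equation}
Thus $I$ is meromorphic in $d$, and holomorphic in the momenta and masses as long as $W$ avoids $(-\infty,0]$ on the closed cube. Its Laurent coefficients are bounded in terms of finitely many derivatives of the integrand.

\section{Regulator}\label{sec:regulator}

On the right hand side of \eqref{eq:flow} the propagator is needed for a whole range of background fields. We therefore ask when
\begin{equation}
G(z)=\frac1{z+M^2+R(z)}
\label{eq:G}
\end{equation}
is free of poles for a range of masses $M^2$.

\subsection{Conditions from analyticity}

We first record that a real regulator does not suffice. This confirms a suspicion expressed in ref.\ \cite{Floerchinger}, and it does not need the positivity assumption of ref.\ \cite{RvS}.

\begin{proposition}\label{prop:real}
Let $R\not\equiv0$ be holomorphic in $\mathbb C\setminus(-\infty,0]$ and real for $z>0$, with $R\to0$ for $z\to+\infty$. Then \eqref{eq:G} has a pole in the cut plane for some $M^2\ge0$.
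\end{proposition}

\begin{proof}
Otherwise $z+R$ avoids $(-\infty,0]$. Then $f(w)=\sqrt{w^2+R(w^2)}$ maps the right half plane into itself, is real for $w>0$ and satisfies $f(w)/w\to1$. The Herglotz representation \cite{Donoghue} gives $f(w)=w+\int_0^\infty w\,d\sigma(v)/(w^2+v^2)$ with $\sigma\ge0$. For $w>0$ it follows that $R(w^2)\ge2\int w^2d\sigma(v)/(w^2+v^2)$. The right hand side does not decrease with $w$. So $R\to0$ forces $\sigma=0$ and $R\equiv0$.
\end{proof}

Time-ordered functions require only the lower half plane. There the question has a complete and positive answer.

\begin{proposition}\label{prop:abs}
Let $R\not\equiv0$ be holomorphic for $\im z<0$, with $R(-iy)\to0$ for $y\to\infty$. Then \eqref{eq:G} has no pole in this half plane for any real $M^2$ if and only if $\im R<0$ there. In that case
\begin{equation}
G(z)=\int_{-\infty}^\infty\frac{d\nu(s)}{z+s}
\label{eq:spectral}
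\end{equation}
with a probability measure $\nu$, and $y\,|R(-iy)|$ stays away from zero for $y\to\infty$.
\end{proposition}

\begin{proof}
Sufficiency is clear. If there are no poles, $z+R$ takes no real value. Its imaginary part has a fixed sign, which is negative near $-i\infty$. In the Herglotz representation of $z+R$ the coefficient of $z$ equals one, so that $\im R=\im z\int d\sigma(v)/|v-z|^2$ with $\sigma\ge0$. Moreover $\sigma\ne0$, since $R$ is not constant. Thus $\im R<0$, and $-y\im R(-iy)=\int y^2d\sigma/(v^2+y^2)$ is positive and does not decrease. Finally, $\im G>0$ and $zG\to1$ for $z\to-i\infty$, which gives \eqref{eq:spectral}.
\end{proof}

The regulator must therefore be absorptive, and it cannot decay faster than $1/z$. This excludes in particular the rapidly decaying regulators of ref.\ \cite{FT}, if the propagator is to be resummed for all masses.

\subsection{Rotation of the scale}

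Consider
\begin{equation}
R_\kappa(z)=\frac{\kappa^4}{cz+\kappa^2},\qquad\kappa^2=e^{-i\theta}k^2,\qquad0\le\theta\le\frac\pi2,
\label{eq:Rkappa}
\end{equation}
with $c>0$ and, for convenience, $c\ne1/4$. For $\theta=0$ this is the regulator of ref.\ \cite{Floerchinger} with unit wave function factor. The condition $\im R<0$ requires a pole in the upper half plane with negative residue. It singles out $\theta=\pi/2$, which is \eqref{eq:R}. This regulator attains the fastest decay allowed by Proposition \ref{prop:abs}. The measure in \eqref{eq:spectral} has the smooth density
\begin{equation}
\varrho(s)=\frac1\pi\im G(-s)=\frac{k^6}{\pi\,\big|(M^2-s)(cs+ik^2)+k^4\big|^2}.
\label{eq:density}
\end{equation}

For a tree-level mass $m^2\geq 0$ we decompose the propagator as in ref.\ \cite{Floerchinger},
\begin{equation}
G(z)=\sum_{j=1,2}\frac{\beta_j}{z+\mu_j^2},\qquad
\mu_{1,2}^2=\frac12\bigg[m^2+\frac{\kappa^2}c\pm\sqrt{\Big(m^2-\frac{\kappa^2}c\Big)^2-\frac{4\kappa^4}c}\;\bigg].
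\label{eq:poles}
\end{equation}
The two masses are distinct except at no more than two real values of $\kappa^2$, which we avoid. All our expressions are symmetric under their exchange. Since $G=(z+m^2)^{-1}+O(z^{-3})$, one has
\begin{equation}
\sum_j\beta_j=1,\qquad\sum_j\beta_j\mu_j^2=m^2 .
\label{eq:sumrules}
\end{equation}
With $y=z/\kappa^2$ the poles solve $y+m^2/\kappa^2+(1+cy)^{-1}=0$. The real part of the left hand side is positive for $\re y\ge0$. Therefore
\begin{equation}
\re\,(\mu_j^2/\kappa^2)>0 .
\label{eq:halfplane}
\end{equation}
For $\theta=\pi/2$ all poles lie on the same side of the real axis. We write $\gamma_k>0$ for the smallest of the numbers $-\im\mu_j^2$, taken over all field components.

\section{Flow equations at real frequencies}\label{sec:main}

We define the flowing vertex functions by
\begin{equation}
\Gamma_\kappa^{(n)}(p)=\sum_{\text{graphs}}(\text{couplings})\sum_{j_1,\dots,j_L}\beta_{j_1}\cdots\beta_{j_L}\;{\cal A}(p;\mu_{j_1}^2,\dots,\mu_{j_L}^2).
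\label{eq:def}
\end{equation}
The counterterms are at most linear in the $\mu_l^2$. By \eqref{eq:sumrules} they add up to those of the theory without regulator. For real $\kappa$ and Euclidean momenta, \eqref{eq:def} is thus the usual flowing vertex function.

\begin{theorem}
Let $\kappa^2=-ik^2$. The following holds for every $n\ge1$ and every loop order.

\emph{(a)} For $k>0$, $\Gamma_\kappa^{(n)}$ is Lorentz invariant, smooth in $k$, and holomorphic in a neighbourhood of all real Minkowski momenta. The neighbourhood can be taken as the component of $\{\im s_A<\gamma_k\text{ for all }A\}$ that contains them, independently of the loop order.

\emph{(b)} At real momenta $\Gamma_\kappa^{(n)}$ obeys the flow equation \eqref{eq:flow} with the loop measure
\begin{equation}
\int_{\cal C}\frac{dq_0}{2\pi i}\int\frac{d^3q}{(2\pi)^3},\qquad{\cal C}:\ -E-i\infty\ \to\ -E\ \to\ E\ \to\ E+i\infty .
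\label{eq:contour}
\end{equation}
The contour consists of straight lines, and $E>0$ is any number with $E\ge|P_A^0|$ for all $A$. The integrand is regular and the integral converges absolutely.

\emph{(c)} For $k\to\infty$ at bounded momenta, $\Gamma^{(n)}_\kappa$ equals the vertex of a local action with standard kinetic term and quartic potential, up to $O(k^{-2})$ times a power of $\ln k$. The coefficients are the same polynomials in $\kappa^2$ and $\ln\kappa^2$ as in the Euclidean flow.

\emph{(d)} Suppose that the Euclidean function has a limit for real $\kappa\to0$ at non-exceptional momenta. This is always so if the tree-level masses are positive. Then for $k\to0$, $\Gamma_\kappa^{(n)}$ converges to the time-ordered vertex function of the theory without regulator, as a distribution on the non-exceptional real momenta.
\end{theorem}

As usual, the time-ordered function is the boundary value, from $\im s_A<0$, of the analytic continuation of the Euclidean function.

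\subsection{Regularity}

Call momenta \emph{admissible} if their spatial parts are real and every $P_A^0$ lies in the closed first or third quadrant. Equivalently, the spatial parts are real and $\im s_A\le0$ for all $A$. Both real and Euclidean momenta are admissible.

Let ${\cal O}$ be the open set of complex momenta and masses on which, for some $\theta\in[0,\pi/2]$, one has $\re(e^{i\theta}W)>0$ on the closed cube for all sector integrals of a given amplitude. On ${\cal O}$ these integrals are holomorphic. The set contains
\begin{itemize}
\item Euclidean momenta together with masses in a half plane $\re(e^{i\theta}\mu_l^2)>0$,
\item admissible momenta together with masses in the half plane $\im\mu_l^2<0$.
\end{itemize}
All these points are connected within ${\cal O}$ to Euclidean momenta and positive masses. Indeed, first scale the real parts of all energies to zero, which keeps the momenta admissible. Then move the masses within their half plane to $e^{-i\pi/4}$, and from there to $1$.

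By (E1) the poles in $\epsilon$ cancel for Euclidean momenta and positive masses. Their coefficients are holomorphic, so they cancel on this whole component of ${\cal O}$. Hence ${\cal A}$ is finite and holomorphic there. It depends on the momenta only through the $s_A$.

By \eqref{eq:halfplane} the masses in \eqref{eq:def} are of the required kind. For $\theta=\pi/2$ the bound \eqref{eq:cbound} gives $\im W<0$ as long as $\im s_A<\gamma_k$ for all $A$. This proves (a).

\subsection{The loop integral}

We first extend (E2) to complex arguments. Let two legs of a vertex carry the momenta $q$ and $-q$ up to bounded shifts, and write
\begin{equation}
q=Q\,e+w .
\end{equation}
Here $e$ is a Euclidean unit vector, $w$ is a bounded complex vector and $Q\to\infty$. The remaining momenta and the masses vary in a compact subset of the two families listed above.

A scalar integral in which both legs meet at one vertex does not depend on $q$. Otherwise \eqref{eq:factor} gives
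\begin{equation}
W=Q^2\alpha_jX+Y .
\end{equation}
The function $Y$ collects the masses and the channels that do not separate the two legs. Its values lie in a compact subset of $-\pi<\arg Y<\pi/2$. In the separating channels $s_A/Q^2$ is a polynomial in $1/Q$ with constant term one. Therefore $X$ is holomorphic in $1/Q$ and tends to a positive function.

Apply the lemma of appendix \ref{app} with $\xi=Q^2$, and expand its coefficients in $1/Q$. This yields
\begin{equation}
{\cal A}=\sum_{r=0}^{r_1}Q^r\,C_r(\ln Q)+O(Q^{-1/2}),
\end{equation}
where the $C_r$ are polynomials. Their coefficients are holomorphic in $w$, the other momenta and the masses. For Euclidean vectors and positive masses, (E2) forces $C_r=0$ for $r\ge1$ if the vertex has at least three legs, and for $r\ge3$ if it has two. By the connectedness shown above these coefficients vanish identically. Hence (E2) holds locally uniformly for the complex arguments considered here.

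At a fixed loop order, the $n$-th derivative of the right hand side of \eqref{eq:flow} is a finite sum of integrals over
\begin{equation}
\operatorname{tr}\big[\partial_tR_\kappa\;G\,V_1\,G\,V_2\cdots V_r\,G\big],\qquad
\partial_tR_\kappa=\frac{2\kappa^4(2cq^2+\kappa^2)}{(cq^2+\kappa^2)^2}.
\label{eq:integrand}
\end{equation}
The $V_i$ are flowing vertices or self-energies. Both $G$ and $\partial_tR_\kappa$ are $O(Q^{-2})$, and a self-energy times $G$ is $O(Q^\delta)$. At least one $V_i$ has three or more legs. The integrand is therefore $O(Q^{-6+\delta})$ for every $\delta>0$, which is integrable in four dimensions.

The flow equation can now be continued in two steps. First keep the momenta Euclidean. Both sides are holomorphic in $\kappa^2$ for $0<\theta<\pi/2$ and continuous up to the boundary, with $\partial_t=2\kappa^2\partial_{\kappa^2}$. By (E3) they agree at $\theta=0$. Hence they agree at $\theta=\pi/2$.

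Next fix $\theta=\pi/2$. Multiply the given real external energies by a number $\zeta\ne0$ in the closed first quadrant, and integrate along
\begin{equation}
q_0(\tau)=\begin{cases}\zeta\tau,&|\tau|\le E,\\ \pm\big[\zeta E+i(|\tau|-E)\big],&\pm\tau>E.\end{cases}
\end{equation}
The partial sums of energies at the vertices and on the lines of \eqref{eq:integrand} have the form $\zeta P^0$ or $\pm(q_0+\zeta P^0)$ with real $|P^0|\le E$. All of them lie in the closed first or third quadrant. Every factor is thus evaluated at admissible momenta and is regular. Moreover, $q$ differs from a Euclidean vector by a bounded amount, so the bound on \eqref{eq:integrand} applies.

Both sides of the flow equation are therefore holomorphic in $\zeta$ in the open quadrant and continuous on its boundary. For imaginary $\zeta$ the contour is the Euclidean axis, and they agree by the first step. So they agree at $\zeta=1$, which proves (b).

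For $\im\zeta>0$ one may also take $E=\infty$. The direction $e$ is then complex, with $e^2\neq0$ and $-\pi<\arg e^2\le0$, while $\im Y<0$. The lemma still applies, with $e$ as a further holomorphic parameter. In this form all energies stay on the line $\zeta\mathbb R$, and the hierarchy of flow equations closes on it. By (a), the values at real frequencies are the ordinary limits for $\zeta\to1$.

\subsection{Large cutoff scales}

Extract a factor $\kappa^2$ from $W$ in \eqref{eq:sector}. A graph with degree of divergence $D$ then equals $\kappa^D$ times a polynomial in $\ln\kappa^2$, whose coefficients depend on $s_A/\kappa^2$ and $\mu_l^2/\kappa^2$. Since $c\ne1/4$, the $\beta_j$ and $\mu_j^2/\kappa^2$ are holomorphic in $m^2/\kappa^2$ near zero, and \eqref{eq:halfplane} holds at $m=0$. The coefficients therefore have convergent Taylor series in $s_A/\kappa^2$ and $m^2/\kappa^2$, which do not depend on $\theta$.

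The degree $D$ is even and at most $4-n$. The terms that survive for $k\to\infty$ are thus constants for $n\le4$ and a multiple of $p^2$ for $n=2$. All others are $O(k^{-2})$ up to logarithms. This proves (c). The initial condition in Minkowski space is the Euclidean one with $k^2$ replaced by $-ik^2$.

\subsection{Removal of the regulator}

For $m>0$ the masses and residues in \eqref{eq:poles} are holomorphic near $\kappa^2=0$, with
\begin{equation}
\mu_1^2=m^2-\frac{\kappa^4}{cm^2}-\frac{\kappa^6}{c^2m^4}+O(\kappa^8),\qquad\mu_2^2=\frac{\kappa^2}c+O(\kappa^4).
\label{eq:smallk}
\end{equation}
For $m=0$ the $\beta_j$ and $\mu_j^2/\kappa^2$ are constants. In both cases $\gamma_k\ge\text{const}\cdot k^6$ for $k\le1$.

Call a line heavy if it carries the mass $\mu_1^2$ of a massive component. For a heavy line write $\mu_l^2=\kappa^2+v_l$ and put $b_l=1$. For all other lines put $b_l=\mu_l^2/\kappa^2$. Then $v_l$ and $b_l$ are holomorphic at $\kappa^2=0$, where $v_l>0$ and $\re b_l>0$. We have
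\begin{equation}
W=\kappa^2\big(\kappa^{-2}\alpha_jX+Y\big),\qquad
\alpha_jX=\sum_Ac_As_A+\sum_{l\ \rm heavy}\alpha_lv_l,\qquad Y=\sum_l\alpha_lb_l .
\label{eq:Wsmall}
\end{equation}
Here $j$ is the largest index among the heavy lines and among the indices in \eqref{eq:factor} for all pairs of legs. With this choice, $X$ is a combination of the $s_A$ and $v_l$ with smooth non-negative coefficients whose sum is positive. If there are no such indices, then $W=\kappa^2Y$ and the expansion below is immediate.

Take admissible momenta in a bounded set with $\im s_A\le-\eta<0$ for all $A$. Let $|\kappa^2|\le c'\eta$ with a small constant $c'$. The $s_A$ and $v_l$ then lie in a sector of opening at most $\pi-\text{const}\cdot\eta$. So $|X|$ is bounded below by a power of $\eta$, and $-\pi<\arg X\le O(|\kappa^2|)$. Also $|\arg Y|\le\pi/2-2\delta$ for a fixed $\delta>0$. For $\xi=\kappa^{-2}=i/k^2$ the hypothesis of the lemma is therefore satisfied.

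We apply the lemma and expand its coefficients, as well as the $\beta_j$, in $\kappa^2$. By Cauchy's estimates the last step costs only powers of $1/\eta$. The result is
\begin{equation}
\Gamma_\kappa^{(n)}(p)=\sum_{r=0}^{r_1}\kappa^{-2r}\,D_r(p;\ln\kappa^2)+O(k\,\eta^{-K})
\label{eq:expansion}
\end{equation}
for some integer $K$. The $D_r$ are polynomials in $\ln\kappa^2$, with coefficients that are holomorphic in $p$ and $O(\eta^{-K})$.

The lemma applies also to real $\kappa$ at non-exceptional Euclidean momenta, where $X$ is positive for small $\kappa$. It gives the same expansion with the same holomorphic functions $D_r$. The two regions are joined by scaling the real parts of the energies to zero. If the Euclidean limit exists, all $D_r$ with $r\ge1$ and all logarithms in $D_0$ vanish at Euclidean momenta. They then vanish identically. Thus $\Gamma_\kappa^{(n)}$ converges pointwise for $\im s_A<0$, and its limit $D_0$ is the analytic continuation of the Euclidean limit.

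It remains to reach real momenta. For $k^2>c'\eta$ we use $|W|\ge\gamma_k\ge\text{const}\cdot k^6$ in \eqref{eq:sector} and \eqref{eq:ibp}. Together with \eqref{eq:expansion} this gives, after enlarging $K$,
\begin{equation}
|\Gamma_\kappa^{(n)}(p)|\le\text{const}\cdot\eta^{-K}\qquad\text{uniformly for }0<k\le1 .
\label{eq:uniform}
\end{equation}

At a non-exceptional real point choose a Lorentz frame in which no $P_A^0$ vanishes. Let $f$ be a test function supported near this point, and let $y$ be the vector of energies at the point. If the energies are shifted by $i\tau y$ with $0<\tau\le1$, then $\im s_A\le-\text{const}\cdot\tau$ on the support of $f$. Denote by $\partial$ the gradient with respect to the energies. Integration by parts gives the standard identity \cite{Hormander}
\begin{equation}
\begin{split}
\int_p\Gamma_\kappa^{(n)}(p)f(p)={}&\int_p\Gamma_\kappa^{(n)}(p+iy)\sum_{r\le K}\frac{(iy\cdot\partial)^r}{r!}f(p)\\
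&+\int_0^1\frac{d\tau\,\tau^K}{K!}\int_p\Gamma_\kappa^{(n)}(p+i\tau y)\,(iy\cdot\partial)^{K+1}f(p).
\end{split}
\end{equation}
By \eqref{eq:uniform} and dominated convergence we may let $k\to0$ under the integrals. The right hand side with $D_0$ inserted is the boundary value of $D_0$ applied to $f$. A partition of unity completes the proof of convergence.

Finally, let all tree-level masses be positive. For real $\kappa\le m$ and $z\ge0$,
\begin{equation}
\big|G-(z+m^2)^{-1}\big|\le\text{const}\cdot\kappa^2(z+m^2)^{-3}.
\end{equation}
A subgraph that contains this difference has negative degree and is not subtracted. The subtracted Euclidean momentum integrals converge absolutely \cite{Zimmermann}, and a change to minimal subtraction is a finite, $\kappa$-independent renormalization. The Euclidean functions therefore differ from those without regulator by $O(\kappa^2)$. This completes the proof of (d).

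\subsection{Regulators with faster decay}

In the symmetric phase there is a single mass $m$. If only the expansion around this mass is needed, one can use the whole class of algebraic regulators of ref.\ \cite{Floerchinger}, centred on the mass shell:
\begin{equation}
R_\kappa=\frac{\kappa^2y}{F(y)-1},\qquad y=\frac{z+m^2}{\kappa^2},\qquad F(y)=1+y+c_1y^2+\dots+c_Jy^{J+1}.
\end{equation}
Let the $c_i$ be positive and let $F$ have simple zeros $-y_j$. Then $G=(1-1/F)/(z+m^2)$ has masses $\mu_j^2=m^2+\kappa^2y_j$ and constant residues that obey \eqref{eq:sumrules}.

If some $\re y_j\le0$, the propagator is singular in the closed lower half plane for $\kappa^2=-ik^2$. If all $\re y_j>0$, then \eqref{eq:halfplane} holds and the proof above goes through. The poles of $R_\kappa$ cancel in \eqref{eq:integrand}, since $G\,\partial_tR_\kappa\,G=-\partial_tG$. Thus the theorem holds when $F$ is a Hurwitz polynomial, and this condition is necessary. Distinct positive $y_j$ with $\sum_j1/y_j=1$ give examples with arbitrarily fast power-law decay.

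\section{Solution for large $N$}\label{sec:largeN}

We now leave the loop expansion and return to the example of ref.\ \cite{Floerchinger}, the decay of the radial mode into Goldstone bosons. The potential is $\frac12\lambda(\rho-\rho_B)^2$ with $\rho=\frac12\phi_a\phi_a$ and $\lambda>0$. We set $c=1$.

\subsection{Flow of the minimum and of the propagator}

At leading order in $1/N$ the flowing action is \cite{MZJ}
\begin{equation}
\Gamma_\kappa=\int_x\Big[\tfrac12(\partial\phi)^2+\sigma(\rho-\rho_B)-\frac{\sigma^2}{2\lambda}\Big]+\frac N2\operatorname{Tr}\ln(-\partial^2+\sigma+R_\kappa),
\end{equation}
evaluated at its stationary point in $\sigma$. By stationarity, $\partial_t$ acts only on $R_\kappa$, so this functional solves \eqref{eq:flow} at this order. At the running minimum $\rho_{0,\kappa}$ one has $\sigma=0$. The Goldstone propagator is then exactly \eqref{eq:poles} with
\begin{equation}
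\mu_\pm=\kappa\,e^{\pm i\pi/6},\qquad\beta_\pm=e^{\pm i\pi/6}/\sqrt3 .
\end{equation}

Let $\rho_0>0$ be the minimum at $k=0$. The condition of stationarity gives $\rho_{0,\kappa}-\rho_0=\frac N2\int_q[1/q^2-G(q^2)]$, that is
\begin{equation}
\rho_{0,\kappa}=\rho_0+\frac{N\kappa}{8\sqrt3\,\pi}\quad(d=3),\qquad
\rho_{0,\kappa}=\rho_0+\frac{N\kappa^2}{48\sqrt3\,\pi}\quad(d=4).
\label{eq:rho}
\end{equation}
Its variation gives $\delta\rho=(\lambda^{-1}+\frac N2B_\kappa)\,\delta\sigma$, where $B_\kappa$ is the bubble of two Goldstone propagators. The radial propagator is therefore
\begin{equation}
G_1(z)=\frac1{z+R_\kappa(z)+\Sigma_\kappa(z)},\qquad\Sigma_\kappa(z)=\frac{2\rho_{0,\kappa}}{\lambda^{-1}+\frac N2B_\kappa(z)}.
\label{eq:radial}
\end{equation}
Here $B_\kappa=\sum_{i,j}\beta_i\beta_j\,b(z;\mu_i^2,\mu_j^2)$. With $\Delta=x(1-x)z+xs+(1-x)s'$, the ordinary bubble is
\begin{equation}
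b(z;s,s')=\frac1{8\pi}\int_0^1\frac{dx}{\sqrt\Delta}\quad(d=3),\qquad
b(z;s,s')=-\frac1{16\pi^2}\int_0^1dx\,\ln\frac\Delta{\bar\mu^2}\quad(d=4).
\label{eq:bubble}
\end{equation}
In four dimensions $\lambda$ is the coupling renormalized at the scale $\bar\mu$. In three dimensions $b=\arctan[\sqrt z/(\sqrt s+\sqrt{s'})]/(4\pi\sqrt z)$, so that
\begin{equation}
B_\kappa(z)=\frac1{12\pi\sqrt z}\bigg[2\arctan\frac{\sqrt z}{\sqrt3\,\kappa}+\sum_\pm e^{\pm i\pi/3}\arctan\frac{e^{\mp i\pi/6}\sqrt z}{2\kappa}\bigg].
\label{eq:B3}
\end{equation}

This formula displays the difficulty with a real scale. For $\kappa=k$ there are branch points at the frequencies $\omega=\sqrt3\,k$ and $\omega=2k\,e^{\pm i\pi/6}$. At fixed real $\omega$ the flow $\partial_tB_\kappa$ has a pole at $k=\omega/\sqrt3$, on the path of integration. The rotated path passes all these singularities on one side.

\subsection{Spectral function}

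\begin{proposition}
Let $d=3$ and $\kappa^2=-ik^2$. For all $\lambda,\rho_0,k>0$, the propagator $G_1$ is holomorphic for $\im z\le0$. It has a representation \eqref{eq:spectral} with a strictly positive density $\varrho_k$ of total weight one. For $k\to0$ this density converges in $L^1(\mathbb R)$ to the physical one, which vanishes for $s<0$ and is
\begin{equation}
\varrho_0(\omega^2)=\frac{\gamma M^2}{\pi\omega\,[(M^2-\omega^2)^2+\gamma^2\omega^2]},\qquad M^2=2\lambda\rho_0,\quad\gamma=\frac{\lambda N}{16},
\label{eq:physical}
\end{equation}
for $s=\omega^2>0$.
\end{proposition}

\begin{proof}
Let $\varrho$ be the Goldstone density \eqref{eq:density}. It falls like $s^{-4}$, and its poles in the lower half plane are the $\mu_\pm^2$. For $\im z<0$, the function $b$ is bounded and holomorphic for $s$ and $s'$ in the lower half plane. Closing both contours there gives
\begin{equation}
B_\kappa(z)=\int ds\,ds'\,\varrho(s)\varrho(s')\,b(z;s,s').
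\label{eq:Bspectral}
\end{equation}
For real $s,s'$ one has $\im\Delta<0$, so $b$ lies in the first quadrant. Since $\varrho>0$, the same is true for $B_\kappa$. By continuity it lies in the closed first quadrant for real $z$.

Hence $\lambda^{-1}+\frac N2B_\kappa$ has modulus at least $\lambda^{-1}$ and argument in $[0,\pi/2)$. By \eqref{eq:rho} the argument of $\rho_{0,\kappa}$ lies in $(-\pi/4,0)$. It follows that $\Sigma_\kappa$ is bounded and $\im\Sigma_\kappa<0$. Since also $\im R_\kappa<0$, we have $\im G_1>0$ on the closed half plane, with no poles, and $zG_1\to1$. This gives the representation.

For real $z\ne0$ the arguments of all arctangents in \eqref{eq:B3} have positive real part and tend to infinity as $k\to0$. Thus $B_\kappa\to1/(8\sqrt z)$, where $\sqrt z=-i\omega$ for $z=-\omega^2$. Inserting this in \eqref{eq:radial} shows that $\varrho_k$ converges pointwise, for $s\neq0$, to $\varrho_0$. The weight of $\varrho_0$ is one, because
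\[
\int_0^\infty\frac{d\omega}{(M^2-\omega^2)^2+\gamma^2\omega^2}=\frac\pi{2\gamma M^2}.
\]
Pointwise convergence of probability densities to a probability density implies convergence in $L^1$, by Scheff\'e's lemma.
\end{proof}

In four dimensions \eqref{eq:Bspectral} holds as well, since $b$ grows only logarithmically. It gives $\im B_\kappa\ge0$, and the argument of $\rho_{0,\kappa}$ lies in $(-\pi/2,0)$. Therefore $G_1$ is regular with $\im G_1>0$ at every point of the closed half plane where $\re(\lambda^{-1}+\frac N2B_\kappa)>0$. This restriction expresses that one stays below the Landau pole.

\subsection{The resonance pole}

In three dimensions and for $M>\gamma/2$, the physical propagator has a simple pole on the second sheet at
\begin{equation}
\omega_*=\sqrt{M^2-\gamma^2/4}-i\gamma/2 .
\end{equation}
The expression \eqref{eq:B3} is holomorphic for $|\arg(\sqrt z/\kappa)|<\pi/3$, whatever the phase of $\kappa$. In this sector it converges locally uniformly to $1/(8\sqrt z)$. For $\arg\kappa=-\pi/4$ the sector includes the frequencies with $-\pi/12<\arg\omega<0$, which lie on the second sheet. A further rotation of $\kappa$ uncovers broader resonances.

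If $\omega_*$ lies in the sector, Hurwitz's theorem on limits of holomorphic functions shows that for small $k$ the flowing propagator has exactly one pole near $\omega_*$. This pole converges to $\omega_*$. Mass and width are thus obtained from the flow itself, without a subsequent continuation.

\section{Conclusions}\label{sec:conclusions}

We have shown that the singularities met by a covariant flow at real frequencies can be avoided by a rotation of the cutoff scale. Along the ray $\kappa^2=-ik^2$ the regulator of ref.\ \cite{Floerchinger} is absorptive. The vertex functions are then regular on the whole physical region, the flow is finite without counterterms, and its end point is the time-ordered theory whenever the Euclidean flow converges. This holds at every loop order and needs no assumption on the analytic structure of the flowing action.

Three questions remain open. At finite $N$ we have no result beyond the loop expansion. A given truncation has complex couplings, and the existence of its flow has to be checked. The large-$N$ solution suggests a simple criterion for the propagator: a self-energy with $\im\Sigma\le0$ cannot produce a pole in the closed lower half plane. At non-zero temperature the loop integrals contain differences of energies, whose imaginary parts have no fixed sign, so our proof does not apply. Finally, fermions and gauge fields need a separate analysis, in particular for their Ward identities.

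In the vacuum, the loop functions of the rotated flow are ordinary integrals with complex masses. We expect this to make covariant calculations of spectral functions and resonance parameters considerably simpler.

\appendix
\section{Asymptotics of sector integrals}\label{app}

The following is a version of the usual Mellin-Barnes analysis of Feynman integrals. We include it because we need complex coefficients and holomorphic dependence on parameters.

\begin{lemma}
In \eqref{eq:sector} let $W=\xi\,\alpha_jX+Y$ with $|\xi|\ge1$. Suppose that $X$ and $Y$ are smooth on the closed cube, take values in $\mathbb C\setminus(-\infty,0]$, and satisfy
\[
|\arg\xi+\arg X-\arg Y|\le\pi-\delta .
\]
Then, for every integer $r_0\ge0$, each Laurent coefficient of $I$ at $d=4$ has the form
\[
\sum_{r=-r_1}^{r_0}\xi^{-r}\,T_r(\ln\xi)+O(|\xi|^{-r_0-1/2})
\]
with polynomials $T_r$. Their coefficients are holomorphic in any parameters on which $X$ and $Y$ depend holomorphically. Given $\delta$, a lower bound on $|Y|$, and upper bounds on $X$, $Y$ and finitely many of their derivatives, these coefficients and the constant in the remainder are bounded by a power of $1+1/\min|X|$.
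\end{lemma}

\begin{proof}
For $\re d<0$ all $\re a_i\ge1$. We may then insert the Mellin-Barnes representation of $W^{-a_L}$ and interchange the integrals:
\begin{equation}
\begin{split}
I&=\int_{\re v=1/2}\frac{dv}{2\pi i}\;\Gamma_{\rm E}(v)\,\Gamma_{\rm E}(a_L-v)\,\xi^{-v}\,{\cal M}(v),\\
{\cal M}(v)&=\int dx\prod_{i<L}x_i^{a_i-1}\;\alpha_j^{-v}\,u^{-d/2}X^{-v}\,Y^{v-a_L}.
\end{split}
\end{equation}
Recall that $\alpha_j=x_j\cdots x_{L-1}$. By \eqref{eq:ibp}, ${\cal M}$ is meromorphic in $v$ and $d$. Its poles lie at $a_i-v\in-\mathbb N_0$ for $i\ge j$ and at $a_i\in-\mathbb N_0$ for $i<j$. Away from them, in any vertical strip,
\[
|\xi^{-v}{\cal M}(v)|\le\text{const}\cdot|\xi|^{-\re v}(1+|v|)^{K}e^{(\pi-\delta)|\im v|}.
\]
The two gamma functions fall like a power of $|v|$ times $e^{-\pi|\im v|}$. The contour can therefore be shifted.

Move it to $\re v=r_0+1/2$, and continue $d$ through non-real values to $d=4-2\epsilon$ with small $\epsilon\neq0$. Then $I$ equals the integral along the new line minus the residues at those poles $v\in a_i+\mathbb N_0$, $j\le i\le L$, that lie to its left. There are finitely many of them. They are located at $v=r+h_i\epsilon$ with integers $r\le r_0$.

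Each residue is $\xi^{-r-h_i\epsilon}$ times a polynomial in $\ln\xi$ whose coefficients are meromorphic in $\epsilon$. Its Laurent coefficients at $\epsilon=0$ are $\xi^{-r}$ times polynomials in $\ln\xi$. The line integral is $O(|\xi|^{-r_0-1/2})$, uniformly on a small circle around $\epsilon=0$. By Cauchy's formula the same holds for its Laurent coefficients.

All these quantities are obtained by integrating finitely many derivatives of $X^{-v}Y^{v-a_L}$ against fixed integrable functions on the cube and its faces. This gives the holomorphic dependence on parameters and the stated bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Wetterich}
C.~Wetterich, Phys.\ Lett.\ B {\bf 301}, 90 (1993).

\bibitem{Floerchinger}
S.~Floerchinger, JHEP {\bf 05}, 021 (2012), arXiv:1112.4374.

\bibitem{Spatial}
K.~Kamikado, N.~Strodthoff, L.~von Smekal and J.~Wambach, Eur.\ Phys.\ J.\ C {\bf 74}, 2806 (2014);
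R.-A.~Tripolt, N.~Strodthoff, L.~von Smekal and J.~Wambach, Phys.\ Rev.\ D {\bf 89}, 034010 (2014).

\bibitem{PS}
J.~M.~Pawlowski and N.~Strodthoff, Phys.\ Rev.\ D {\bf 92}, 094009 (2015), arXiv:1508.01160;
N.~Strodthoff, arXiv:1611.05036.

\bibitem{Braun}
J.~Braun et al., SciPost Phys.\ Core {\bf 6}, 061 (2023), arXiv:2206.10232.

\bibitem{Recent}
J.~Horak, F.~Ihssen, J.~M.~Pawlowski, J.~Wessely and N.~Wink, Phys.\ Rev.\ D {\bf 110}, 056009 (2024);
G.~Assant, D.~F.~Litim and M.~Reichert, arXiv:2606.19321;
K.~Kockler, J.~M.~Pawlowski, F.~R.~Sattler, R.~Schulz and J.~Wessely, arXiv:2608.18853.

\bibitem{RvS}
J.~V.~Roth and L.~von Smekal, arXiv:2303.11817, section 2.1.

\bibitem{KKS}
G.~Keller, C.~Kopper and C.~Schophaus, arXiv:hep-th/9605137;
see also C.~Kopper, arXiv:math-ph/0701071.

\bibitem{FT}
R.~Ferrero and T.~Thiemann, arXiv:2404.18224.

\bibitem{SNP}
I.~Steib, S.~Nagy and J.~Polonyi, arXiv:1908.11311.

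\bibitem{BN}
R.~Banerjee and M.~Niedermaier, {\itshape Wick rotation in the lapse, admissible complex metrics, and foliation changing diffeomorphisms}, arXiv:2406.06047.

\bibitem{ABC}
J.~Aguilar and J.~M.~Combes, Commun.\ Math.\ Phys.\ {\bf 22}, 269 (1971);
E.~Balslev and J.~M.~Combes, Commun.\ Math.\ Phys.\ {\bf 22}, 280 (1971).

\bibitem{BM}
P.~Breitenlohner and D.~Maison, Commun.\ Math.\ Phys.\ {\bf 52}, 11 (1977);
J.~C.~Collins, {\itshape Renormalization} (Cambridge University Press, 1984).

\bibitem{Weinberg}
S.~Weinberg, Phys.\ Rev.\ {\bf 118}, 838 (1960);
for minimally subtracted graphs, V.~A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134}, 109 (1990).

\bibitem{Hepp}
K.~Hepp, Commun.\ Math.\ Phys.\ {\bf 2}, 301 (1966);
V.~A.~Smirnov, {\itshape Analytic Tools for Feynman Integrals} (Springer, 2012).

\bibitem{Donoghue}
W.~F.~Donoghue, {\itshape Monotone Matrix Functions and Analytic Continuation} (Springer, 1974).

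\bibitem{Hormander}
L.~H\"ormander, {\itshape The Analysis of Linear Partial Differential Operators I} (Springer, 1983), section 3.1.

\bibitem{Zimmermann}
W.~Zimmermann, Commun.\ Math.\ Phys.\ {\bf 15}, 208 (1969).

\bibitem{MZJ}
M.~Moshe and J.~Zinn-Justin, Phys.\ Rept.\ {\bf 385}, 69 (2003).

\end{thebibliography}
\end{document}
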